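\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mdr}{mdr}

\begin{document}

\title{Miyaoka--Kobayashi curves with simple elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi's inequality for plane curves remains valid when simple elliptic singularities are allowed besides the ADE ones, and equality still means that the double plane is a ball quotient. We give a curve of degree $10$ attaining equality whose only non-simple singularity is one ordinary quadruple point. We also show that equality is attained in every degree $n\geq12$ divisible by $6$, by a number of topologically distinct curves growing exponentially with $n$. Each of these degrees contains a free example, and each degree $30k+6$ contains an example uniformized by a non-arithmetic lattice.
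\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^2$ be a reduced complex curve of degree $n\geq7$. Assume that each singular point $p$ of $C$ is either of type ADE or \emph{simple elliptic}. The latter means that $p$ is an ordinary quadruple point $X_9$, or a point $J_{10}$, consisting of three smooth branches which meet pairwise with multiplicity $2$. We put
$$\varepsilon_p=\mu_p+1-\frac1{|G_p|},$$
where $\mu_p$ is the Milnor number and $G_p$ is the local fundamental group of the double cover branched along the germ $(C,p)$. At a simple elliptic point this group is infinite, and the last term is $0$. The orbifold Miyaoka--Yau inequality of Kobayashi, Nakamura and Sakai \cite{KNS} gives
\begin{equation}\label{eq:Ko}
\sum_{p\in\Sing(C)}\varepsilon_p\leq\frac56n^2-n.
\end{equation}
We call $C$ a \emph{log MK-curve} if $n$ is even and \eqref{eq:Ko} is an equality. The double cover of $\PP^2$ branched along such a curve is the Baily--Borel compactification of a quotient of the ball $\BB^2$. Its boundary points are the simple elliptic points.

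When all the singularities are of type ADE, these are the Miyaoka--Kobayashi curves of Hirzebruch and Ivinskis \cite{Hi,Iv}, see also \cite{DP1}. Dimca and Pokora \cite{DP2} proved that they do not exist in degree $8$ and cannot be free in degree $10$. They asked whether degree $10$ occurs at all. Our first result shows that it does as soon as one quadruple point is permitted.

\begin{theorem}\label{thm:decic}
The curve
$$\bigl(3x^4+3x^2y^2+y^4\bigr)\Bigl(\bigl(5z^3-3(x^2+y^2)z+2x^3\bigr)^2-2(x^2+y^2-z^2)^3\Bigr)=0$$
has the singularities $9A_1+2A_2+4A_3+A_5+4D_5+X_9$. It is a log MK-curve of degree $10$.
\end{theorem}

Let us recall the earlier examples with simple elliptic points. Equality holds in \eqref{eq:Ko} for three line arrangements studied by Barthel, Hirzebruch and H\"ofer \cite{BHH}: the Hesse arrangement, the Ceva arrangement of $12$ lines, and the Klein arrangement of $21$ lines. Uluda\u{g} \cite{Ul} obtained infinitely many arithmetic ball quotient structures on $\PP^2$, using a self-covering of degree $4$ attached to the complete quadrilateral. Applied to the last two arrangements, his iteration yields the degrees $6+6\cdot2^j$ and $6+15\cdot2^j$. All these degrees are divisible by $3$, and we know of no earlier equality case of degree prime to $3$.

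The classification of the ball quotient structures on $\PP^2$ was recently taken up by Tan \cite{Ta}. In the compact case, when the branch curves are smooth and pairwise transversal, she proved that there are only two. Our second result shows that the general picture is very different, even if all the branch indices are equal to $2$.

\begin{theorem}\label{thm:many}
Let $n\geq8$ be even. A log MK-curve of degree $n$ with singularities only of types $A_1$, $A_3$, $X_9$ and $J_{10}$ exists if and only if $6$ divides $n$. In that case the pairs $(\PP^2,C)$ given by such curves have at least $2^{n/3}/n^4$ homeomorphism types.
\end{theorem}

Recall that $C$ is \emph{free} if its module of Jacobian syzygies is free. The degrees of a basis are then called the exponents of $C$.

\begin{theorem}\label{thm:free}
For every $n=2m\geq12$ divisible by $6$ there is a free log MK-curve of degree $n$, with exponents $(m-1,m)$.
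\end{theorem}

The curves constructed for Theorems \ref{thm:many} and \ref{thm:free} are uniformized by arithmetic lattices. Combining the same maps with a theorem of Deraux \cite{De}, we also get non-arithmetic double planes.

\begin{theorem}\label{thm:nonarith}
For every $k\geq1$ there is a log MK-curve of degree $30k+6$ whose uniformizing lattice is not arithmetic.
\end{theorem}

Every log MK-curve constructed here has at least one simple elliptic point. Thus our ball quotients are not compact, and this paper does not decide the question of \cite{DP2} in its original form, for ADE singularities only. No computer calculation is needed in the proofs.

In Section \ref{sec:KNS} we recall the uniformization theorem, and in Section \ref{sec:decic} we prove Theorem \ref{thm:decic}. Section \ref{sec:belyi} attaches a log MK-curve to every Belyi map of a certain type. Sections \ref{sec:many}, \ref{sec:free} and \ref{sec:nonarith} contain the proofs of the remaining three theorems.

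\section{Kobayashi's inequality with simple elliptic points}\label{sec:KNS}

The singularities which we allow are weighted homogeneous, so their Milnor and Tjurina numbers agree. The ADE singularities are exactly the reduced plane curve singularities with log canonical threshold greater than $\frac12$. The weighted homogeneous ones with threshold equal to $\frac12$ are $X_9$ and $J_{10}$, see \cite{Sa}. Table \ref{tab:local} lists the values of $\varepsilon_p$ used below.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lcccccccc@{}}
\toprule
type & $A_1$ & $A_2$ & $A_3$ & $A_5$ & $D_4$ & $D_5$ & $X_9$ & $J_{10}$\\
\midrule
$\mu_p$ & $1$ & $2$ & $3$ & $5$ & $4$ & $5$ & $9$ & $10$\\
$|G_p|$ & $2$ & $3$ & $4$ & $6$ & $8$ & $12$ & $\infty$ & $\infty$\\
$\varepsilon_p$ & $\frac32$ & $\frac83$ & $\frac{15}4$ & $\frac{35}6$ & $\frac{39}8$ & $\frac{71}{12}$ & $10$ & $11$\\
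\bottomrule
\end{tabular}
\medskip
\caption{Local contributions to \eqref{eq:Ko}.}
\label{tab:local}
\end{table}

Let $E$ be the set of simple elliptic points of $C$. Giving $C$ the branch index $2$ turns $\PP^2\setminus E$ into an orbifold, whose local group at an ADE point $p$ has order $2|G_p|$. Since $e(C)=3n-n^2+\sum_p\mu_p$, its Chern numbers are
$$c_1^2=\Bigl(\frac n2-3\Bigr)^2,\qquad
c_2=3-\frac{e(C)}2-\frac12\sum_p\Bigl(1-\frac1{|G_p|}\Bigr)=\frac12\Bigl(n^2-3n+6-\sum_p\varepsilon_p\Bigr).$$
Hence \eqref{eq:Ko} is the inequality $c_1^2\leq3c_2$. The pair $(\PP^2,\frac12C)$ is log canonical, and $K_{\PP^2}+\frac12C$ is ample for $n\geq7$. So the main result of \cite{KNS}, see also \cite[Section 4.1]{De}, takes the following form.

\begin{theorem}[Kobayashi--Nakamura--Sakai]\label{thm:KNS}
Let $C$ be a reduced plane curve of degree $n\geq7$ with only ADE and simple elliptic singularities. Then \eqref{eq:Ko} holds. It is an equality if and only if there is a lattice $\Gamma\subset PU(2,1)$ such that $\BB^2/\Gamma$ is isomorphic to the orbifold $\PP^2\setminus E$ with branch index $2$ along $C$.
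\end{theorem}

In the equality case, $\Gamma$ is the quotient of $\pi_1(\PP^2\setminus C)$ by the normal subgroup generated by the squares of the meridians. We call it the \emph{uniformizing lattice} of $C$.

\section{Proof of Theorem \ref{thm:decic}}\label{sec:decic}

Set
$$A=x^2+y^2,\qquad B=x^3,\qquad Q=A-z^2,\qquad R=5z^3-3Az+2B,\qquad F=R^2-2Q^3.$$
Let $D$ be the sextic $F=0$, and let $L$ be the quartic defined by
$$3x^4+3x^2y^2+y^4=A^2+Ax^2+x^4=0.$$
Then $L$ consists of four distinct lines through $O=(0:0:1)$, all different from $x=0$ and $y=0$. As $F(O)=27$, the curve $C=D\cup L$ has an $X_9$ point at $O$.

Regard $F$ as a polynomial in $A$, $B$ and $z$. Expanding both sides, one checks that
\begin{align}
F(t^2,t^3,z)&=(z+t)^2(3z-t)^2(3z^2-4zt+2t^2),\label{eq:line}\\
F(A,0,1)&=-(A-3)^2(2A-3).\label{eq:x0}
\end{align}

\begin{lemma}\label{lem:sextic}
The singular points of $D$ are an $A_5$ point at $(1:0:-1)$, four cusps at the other points of $Q=R=0$, two cusps at $(0:\pm\sqrt3:1)$, and a node at $(3:0:1)$.
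\end{lemma}

\begin{proof}
We have $R=2(x^3+z^3)-3Qz$. So the scheme $Q=R=0$ is cut out on the smooth conic $Q=0$ by the three lines $x^3+z^3=0$. Two of these lines are secants. At their four points on the conic, $Q$ and $R$ are local coordinates, and $D$ has a cusp. The line $x+z=0$ is tangent to the conic at $(1:0:-1)$. There, in the chart $x=1$, the functions $R$ and $y$ are local coordinates, and $Q$ has order $2$ along $R=0$. Hence $R^2-2Q^3$ has the principal part $R^2-cy^6$ with $c\neq0$, which gives an $A_5$ point.

At any other point of $D$ both $Q$ and $R$ are non-zero. With $s=R/(2Q)\neq0$ we get $Q=2s^2$ and $R=4s^3$, and therefore
$$A=2s^2+z^2,\qquad B=(s+z)^2(2s-z),$$
$$F_A=-24s^3(s+z),\qquad F_B=16s^3,\qquad F_z=48s^3(s+z)(2z-s).$$
At a singular point we must have $F_z=0$ and $yF_A=0$. This leaves two cases.

If $s=-z$, then $x=0$ and $y^2=3z^2$. At these two points $x$ and $A-3$ are local coordinates in the chart $z=1$. Since $F_B\neq0$, the identity \eqref{eq:x0} shows that $F=u_1(A-3)^2+u_2x^3$ with units $u_1,u_2$. So both points are cusps.

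If $s=2z$, then $F_A\neq0$, and so $y=0$. From $x^2=9z^2$ and $x^3=27z^3$ we get the point $(3:0:1)$. In the chart $x=1$, the identity \eqref{eq:line} and $F_A\neq0$ give $F=u_1(3z-1)^2+u_2y^2$ with units $u_1,u_2$. So this point is a node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decic}]
Let $\ell$ be one of the lines of $L$. On $\ell$ we have $A=\zeta^2x^2$ for a primitive cube root of unity $\zeta$. With $t=\zeta x$ we get $A=t^2$ and $B=t^3$, so the intersection of $\ell$ and $D$ is given by \eqref{eq:line}.

At the point $z=-t$ we have $Q=R=0$, so it is a cusp of $D$. The line $\ell$ meets $D$ there with multiplicity $2$, hence $C$ has a $D_5$ point. The four lines account in this way for the four cusps on $Q=0$. The remaining singular points of $D$ lie on $xy=0$, hence not on $L$. Therefore $D$ is smooth at the other three points of $\ell\cap D$. The double root $z=t/3$ gives an $A_3$ point of $C$, and the two simple roots give nodes.

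Together with Lemma \ref{lem:sextic} and the point $O$, this gives the stated list of singularities. Finally,
$$\sum_p\varepsilon_p=9\cdot\frac32+2\cdot\frac83+4\cdot\frac{15}4+\frac{35}6+4\cdot\frac{71}{12}+10=\frac{220}3=\frac56\cdot10^2-10.\qedhere$$
\end{proof}

\begin{remark}
(1) The curve comes from the family of polynomials $h(w)=w^4+aw^2+bw$ with $a=-\frac32(x^2+y^2)$ and $b=x^3$. Up to a rescaling of $z$, the sextic $D$ is the discriminant of $(h(w)-h(z))/(w-z)$ with respect to $w$. The quartic $L$ is the part of multiplicity one of the curve $8a^3+27b^2=0$, along which two critical points of $h$ collide.

(2) Dimca and Pokora \cite[Theorem 1.1]{DP2} show that equality in the ADE case implies a linear relation $\sum_pc_p=2n^2-3n$. Their formula for $c_p$ in terms of weights gives the value $24$ for $X_9$. As a check, for our curve the sum is $27+12+36+15+56+24=170$, which is $2n^2-3n$.
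\end{remark}

\section{Curves attached to Belyi maps}\label{sec:belyi}

We identify $\PP^2$ with $\Sym^2\PP^1$ and write its points as unordered pairs $\{u,v\}$. The diagonal is a smooth conic $\Delta$. The tangent line of $\Delta$ at $\{a,a\}$ is the set $T_a$ of all pairs containing $a$.

Let $k\geq1$. A rational function $\varphi:\PP^1\to\PP^1$ of degree $4k$ is called \emph{admissible} if it is unramified outside $\varphi^{-1}\{0,1,\infty\}$, and every point $a$ of this set has ramification index $e_a\in\{2,4\}$. For $t\in\{0,1,\infty\}$, let $x_t$ and $y_t$ be the numbers of points over $t$ of index $2$ and $4$, respectively. Counting the degree and applying the Riemann--Hurwitz formula, we get
\begin{equation}\label{eq:RH}
y_t=k-\frac{x_t}2,\qquad x_0+x_1+x_\infty=2k+4.
\end{equation}

Write $\varphi=P_0/P_1$ with coprime binary forms of degree $4k$. The symmetric form $P_0(u)P_0(v)-P_1(u)P_1(v)$ defines a plane curve $D_\varphi$ of degree $4k$, namely the curve $\varphi(u)\varphi(v)=1$. Its pull-back to $\PP^1\times\PP^1$ is the fibre product of $\varphi$ and $1/\varphi$. This fibre product is reduced, and it contains neither the diagonal nor a line of the two rulings. Hence
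$$C_\varphi=\Delta\cup D_\varphi\cup\bigcup_{e_a=2}T_a$$
is a reduced curve of degree $2+4k+(2k+4)=6k+6$.

\begin{proposition}\label{prop:belyi}
For every admissible $\varphi$, the singularities of $C_\varphi$ are those listed in Table \ref{tab:belyi}, and $C_\varphi$ is a log MK-curve.
\end{proposition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}ll@{}}
\toprule
type & number of points\\
\midrule
$X_9$ & $x_0x_\infty+y_0y_\infty+\binom{x_1}2+\binom{y_1}2$\\
$J_{10}$ & $x_0y_\infty+y_0x_\infty+x_1y_1+x_1+y_1$\\
$A_3$ & $x_0+x_\infty$\\
$A_1$ & $4k+\binom{2k+4}2-x_0x_\infty-\binom{x_1}2$\\
\bottomrule
\end{tabular}
\medskip
\caption{The singularities of $C_\varphi$.}
\label{tab:belyi}
\end{table}

\begin{proof}
Consider first a point $\{a,b\}$ with $a\neq b$. Here the map $\PP^1\times\PP^1\to\PP^2$ is a local isomorphism. Call the pair \emph{matched} if $\{\varphi(a),\varphi(b)\}=\{0,\infty\}$ or $\varphi(a)=\varphi(b)=1$. Outside $\Delta$, the curve $D_\varphi$ is singular or meets one of the lines of the last union in $C_\varphi$ only at matched pairs. At a matched pair there are local coordinates $s$ at $a$ and $t$ at $b$ such that $D_\varphi$ is given by $s^{e_a}=t^{e_b}$. So the equation of $C_\varphi$ is
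$$st(s^2-t^2),\qquad s^4-t^4,\qquad s(s^2-t^4)$$
for $(e_a,e_b)=(2,2)$, $(4,4)$, $(2,4)$, respectively. These points have types $X_9$, $X_9$ and $J_{10}$. An unmatched pair with $e_a=e_b=2$ is the node $T_a\cap T_b$. There are no other singular points outside $\Delta$.

Now consider a point $\{a,a\}$. Let $s,t$ be two copies of a local coordinate at $a$, and put $\sigma=s+t$ and $\pi=st$. Then $\Delta$ is $\pi=\sigma^2/4$ and $T_a$ is $\pi=0$. The point lies on $D_\varphi$ exactly when $\varphi(a)=\pm1$. It is singular on $C_\varphi$ in the following three cases.
\begin{itemize}
\item If $\varphi(a)=-1$, take $\log(-\varphi)$ as the coordinate. Then $D_\varphi$ is $\sigma=0$, and we get a node. There are $4k$ such points.
\item If $\varphi(a)=1$, choose the coordinate so that $\log\varphi=s^{e_a}$. Then $D_\varphi$ is $s^{e_a}+t^{e_a}=0$. The branches of $C_\varphi$ are $\pi=c\sigma^2$, with $c\in\{0,\frac14,\frac12\}$ if $e_a=2$, and $c\in\{\frac14,1\pm\frac1{\sqrt2}\}$ if $e_a=4$. This gives $x_1+y_1$ points of type $J_{10}$.
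\item If $\varphi(a)\in\{0,\infty\}$ and $e_a=2$, then $\Delta\cup T_a$ gives an $A_3$ point.
\end{itemize}
This establishes Table \ref{tab:belyi}.

To compute $\sum_p\varepsilon_p$, note that \eqref{eq:RH} gives
$$10(x_0x_\infty+y_0y_\infty)+11(x_0y_\infty+y_0x_\infty)-\tfrac32x_0x_\infty=10k^2+6k(x_0+x_\infty),$$
$$10\tbinom{x_1}2+10\tbinom{y_1}2+11(x_1y_1+x_1+y_1)-\tfrac32\tbinom{x_1}2=5k^2+6k+\bigl(6k+\tfrac{15}4\bigr)x_1.$$
Adding the tacnodes and the remaining terms for the nodes, we obtain
$$\sum_p\varepsilon_p=15k^2+6k+\bigl(6k+\tfrac{15}4\bigr)(2k+4)+\tfrac32\Bigl(4k+\tbinom{2k+4}2\Bigr)=30k^2+54k+24.$$
This is the value of $\frac56n^2-n$ at $n=6k+6$.
\end{proof}

\begin{remark}
The cancellation has a geometric reason. Give $\PP^1\times\PP^1$ the branch index $2$ along the diagonal and $4$ along the six lines over $0,1,\infty$. This orbifold is a double cover of the Apollonius orbifold $\mathcal A(4;4,4,4)$, an arithmetic ball quotient studied in \cite{HV,Ul}. By means of $(\varphi,1/\varphi)$, it is covered by the double cover of the orbifold $(\PP^2,\frac12C_\varphi)$ branched along $\Delta$. So the lattices of all the curves $C_\varphi$ are arithmetic and commensurable. The use of $1/\varphi$ in the second factor is essential: with $(\varphi,\varphi)$ the conic would get the branch index $4$.
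\end{remark}

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

For the four types in the theorem, $4\varepsilon_p$ is an integer. So equality in \eqref{eq:Ko} forces $3\mid n$, hence $6\mid n$. From now on let $n=6k+6$ with $k\geq1$.

\subsection{Admissible maps from trees}
The function
$$\lambda(u)=\Bigl(\frac{u^2-1}{u^2+1}\Bigr)^2$$
is a Galois covering of degree $4$. Its fibres over $0$, $\infty$ and $1$ are $\{\pm1\}$, $\{\pm i\}$ and $\{0,\infty\}$, and all six points have index $2$. Hence $\lambda\circ\psi$ is admissible whenever $\psi$ is a rational function of degree $k$ whose critical points are simple and whose critical values are among these six points.

Let $\mathcal T$ be a tree with $k$ vertices whose edges are coloured by $\mathbb Z/3$, so that adjacent edges have different colours. The edges of colour $j$ define a permutation $s_j$ of the vertices with $s_j^2=1$. Fix a standard system of loops around $1,i,-1,-i,0,\infty$, in this order, and assign to them the permutations
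$$s_0,\ s_0,\ s_1,\ s_1,\ s_2,\ s_2.$$
Their product is $1$, they generate a transitive group, and they contain $2(k-1)$ transpositions in total. By the Riemann existence theorem they define a connected covering of genus $0$, that is, a function $\psi_{\mathcal T}$ as above. Proposition \ref{prop:belyi} now gives the existence part of the theorem.

We call two functions \emph{equivalent} if they differ by an automorphism of the source. The monodromy of $\psi_{\mathcal T}$ determines $\mathcal T$, so non-isomorphic coloured trees give inequivalent functions.

\begin{lemma}\label{lem:trees}
There are at least $4^k/\bigl(k(k+1)(2k+1)\bigr)$ isomorphism classes of such coloured trees with $k$ vertices.
\end{lemma}

\begin{proof}
The number of rooted binary trees with $k$ vertices, with left and right children distinguished, is the Catalan number $\frac1{k+1}\binom{2k}k\geq\frac{4^k}{(k+1)(2k+1)}$. Colour such a tree starting from the root, which we regard as entered by the colour $0$. At a vertex entered by the colour $j$, give the left edge the colour $j+1$ and the right edge the colour $j+2$. The binary tree is recovered from the coloured tree and its root, and there are at most $k$ choices for the root.
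\end{proof}

\subsection{Counting the curves}

\begin{lemma}\label{lem:recover}
At most $24n$ equivalence classes of functions $\psi$ give the same homeomorphism type of the pair $(\PP^2,C_{\lambda\circ\psi})$.
\end{lemma}

\begin{proof}
A homeomorphism of pairs preserves meridians up to conjugation and inversion, so it induces an isomorphism of the uniformizing lattices. By Mostow--Prasad rigidity \cite{Pr}, the two orbifolds are then isomorphic by a holomorphic or an antiholomorphic map. This map extends across the finitely many missing points of $\PP^2$. Hence a homeomorphism type contains at most two projective equivalence classes of our curves.

Fix now the curve $C=C_\varphi$. At most $n/2$ of its components can play the role of $\Delta$. The choice of $\Delta$ determines the identification $\PP^2=\Sym^2\PP^1$ up to an automorphism of $\PP^1$. It also determines $D_\varphi$, as the union of the components other than $\Delta$ and its tangent lines. Intersecting $D_\varphi$ with the lines $T_u$, we recover all the fibres of $\varphi$. Since the critical values of $\varphi$ are $0,1,\infty$, this leaves at most $6$ possibilities for $\varphi$. For each of them the equation $\lambda\circ\psi=\varphi$ has at most $4$ solutions. The total is at most $2\cdot\frac n2\cdot6\cdot4=24n$.
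\end{proof}

We have $4^k=2^{n/3}/4$ and $k(k+1)(2k+1)\leq n^3/108$. By Lemmas \ref{lem:trees} and \ref{lem:recover}, the number of homeomorphism types is at least
$$\frac{2^{n/3}}4\cdot\frac{108}{n^3}\cdot\frac1{24n}>\frac{2^{n/3}}{n^4}.$$
This proves Theorem \ref{thm:many}.

\begin{remark}
Table \ref{tab:belyi} depends only on $(x_0,x_\infty)$, which takes fewer than $n^2$ values. So at least $2^{n/3}/n^6$ of these topologically distinct curves have the same list of singularities.
\end{remark}

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

For a reduced curve $C:f=0$ of degree $n$, let $\tau(C)$ be its total Tjurina number. Let $r=\mdr(C)$ be the least degree of the coefficients of a non-zero homogeneous derivation $\theta$ with $\theta(f)=0$. We use three known results.
\begin{enumerate}
\item[(a)] If $r\geq n/2$, then $\tau(C)\leq(n-1)^2-r(n-1-r)-\binom{2r+2-n}2$, see \cite{dPW}.
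\item[(b)] If $r<n/2$ and $\tau(C)=(n-1)^2-r(n-1-r)$, then $C$ is free with exponents $(r,n-1-r)$, see \cite{Di}.
\item[(c)] If the singularities of $C$ are weighted homogeneous, with log canonical thresholds at least $\alpha$, then $r\geq\alpha n-2$, see \cite[Theorem 2.1]{DS}.
\end{enumerate}

Let $n=2m=6k+6$. Let $\psi_k$ be the function attached to a path with $k$ vertices whose edges are coloured alternately by $0$ and $1$. Then $s_2=1$, and $s_0$ and $s_1$ have two fixed points in total. So $\varphi=\lambda\circ\psi_k$ satisfies
$$x_0=x_\infty=2,\qquad y_0=y_\infty=k-1,\qquad x_1=2k,\qquad y_1=0.$$
By Table \ref{tab:belyi}, the curve $C=C_\varphi$ has the singularities
$$(12k+2)A_1+4A_3+(3k^2-3k+5)X_9+(6k-4)J_{10}.$$
Hence $\tau(C)=27k^2+45k+19=3m^2-3m+1$. For $r=m+j$ with $j\geq0$, the bound in (a) equals $3m^2-3m+1-(j+1)^2$. Thus $r\leq m-1$.

Suppose that $r\leq m-2$, and let $\theta$ be a derivation realizing $r$. Choose a point $a$ with $\varphi(a)=0$ and $e_a=2$. The line $T_a$ contains the singular point $\{a,a\}$, its $2k+3$ intersection points with the other lines $T_b\subset C$, and $k-1$ further matched pairs. These are $m$ distinct singular points of $C$.

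The vector field defined by $\theta$ is tangent to $C$, so it vanishes at all these points. Its restriction to $T_a$ is a section of a line bundle of degree $r+1<m$, and is therefore zero. This means that $\theta=g\theta_E+\ell\theta'$, where $\theta_E$ is the Euler derivation and $\ell$ is the equation of $T_a$.

The derivation $\theta'$ has degree $r-1$ and is tangent to the curve $C'$ obtained by removing $T_a$ from $C$. It is not a multiple of $\theta_E$, since $\theta$ is not. Subtracting a multiple of $\theta_E$ from it, we get $\mdr(C')\leq m-3$. On the other hand, $C'$ has only ADE and simple elliptic singularities, so (c) gives $\mdr(C')\geq\frac12(2m-1)-2=m-\frac52$. This is a contradiction.

Hence $r=m-1$, and Theorem \ref{thm:free} follows from (b).

\section{Proof of Theorem \ref{thm:nonarith}}\label{sec:nonarith}

Let $\mathcal K$ be the Klein arrangement, formed by the axes of the $21$ involutions in the automorphism group of the Klein quartic. It has $28$ triple and $21$ quadruple points, and it attains equality in \eqref{eq:Ko}. Its uniformizing lattice $\Gamma$ has index $168$ in the lattice $G^{(4)}$ of \cite[Theorem 2]{De}, which is non-arithmetic by \cite[Theorem 3]{De}.

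In suitable coordinates the Klein group contains all signed permutations of the coordinates. So $\mathcal K$ contains the six lines joining the four points $(1:\pm1:\pm1)$. We move these points to $(0:1:\pm1)$ and $(1:0:\pm1)$. Then $\mathcal K$ contains the sextic
$$S:\ XY(Y-X-Z)(Y-X+Z)(Y+X-Z)(Y+X+Z)=0.$$
Following the idea of \cite{Ul}, we pull $\mathcal K$ back by maps branched only along $S$. To reach all the degrees $30k+6$ we use symmetric squares of rational maps, a construction known from Ueda's work in complex dynamics \cite{Ue}.

\begin{lemma}\label{lem:cover}
For every $k\geq1$ there is a finite map $\Psi:\PP^2\to\PP^2$, given by forms of degree $2k$, such that
$$\Psi^*S=S_k+2R_\Psi.$$
Here $R_\Psi$ is the ramification divisor of $\Psi$, the curve $S_k$ is a sextic, and $S_k+R_\Psi$ is reduced.
\end{lemma}

\begin{proof}
Define $\Lambda:\Sym^2\PP^1\to\PP^2$ by
$$(X:Y:Z)=\bigl((u^2-1)(v^2-1):(u^2+1)(v^2+1):4uv\bigr).$$
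Then $Y-X\pm Z=2(u\pm v)^2$ and $Y+X\pm Z=2(uv\pm1)^2$. Now $u+v$, $uv+1$ and $uv-1$ are linear coordinates on $\Sym^2\PP^1$, and $(u-v)^2$ is the equation of $\Delta$. So $\Lambda$ is the map squaring these three coordinates, followed by a projectivity, and
$$\Lambda^*S=S_1+2R_\Lambda,\qquad S_1=\Delta+T_1+T_{-1}+T_i+T_{-i}.$$

Let $\psi_k$ be as in Section \ref{sec:free}. Its critical values lie in $\{\pm1,\pm i\}$, and exactly four points over this set are unramified. The map $\Sym^2\psi_k$ is given by forms of degree $k$. It is a local isomorphism at $\{u,v\}$ unless $\psi_k(u)=\psi_k(v)$ or one of $u,v$ is critical. Hence it is branched only along $S_1$.

The line $T_b$ pulls back to the sum of the lines $T_a$ with $\psi_k(a)=b$, counted with the ramification indices. The conic $\Delta$ pulls back to $\Delta+2W$, where $W$ is the reduced curve given by the off-diagonal part of $\psi_k(u)=\psi_k(v)$. Since $R_\Lambda$ and $S_1$ have no common component, the pull-back of $R_\Lambda$ is reduced. Therefore $\Psi=\Lambda\circ\Sym^2\psi_k$ has the required properties, with $S_k$ the union of $\Delta$ and four tangent lines.
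\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonarith}]
Put $C=S_k+\Psi^*(\mathcal K-S)$. By Lemma \ref{lem:cover}, this is a reduced curve of degree $6+15\cdot2k$, and
$$K_{\PP^2}+\tfrac12C=\Psi^*\bigl(K_{\PP^2}+\tfrac12\mathcal K\bigr).$$
Let $E$ be the preimage of the set of quadruple points of $\mathcal K$. By \cite[Proposition 5.20]{KM}, the log canonical threshold of $C$ is greater than $\frac12$ outside $E$ and equal to $\frac12$ on $E$. So the singular points outside $E$ are of type ADE.

Near a point $p\in E$, the map $\Psi$ is a finite covering of a ball, branched along lines through its centre. After the parameter is replaced by a suitable power, the scalar action of $\CC^*$ lifts to this covering. The lifted action is contracting and preserves $C$. Hence $(C,p)$ is weighted homogeneous, and so it is of type $X_9$ or $J_{10}$.

The restriction of $\Psi$ over $\PP^2\setminus\mathcal K$ is a connected unramified covering. All ramification indices along $\mathcal K$ are at most $2$, so the squares of the meridians act trivially on its fibres. It therefore corresponds to a subgroup $\Gamma'\subset\Gamma$ of finite index. The spaces $\BB^2/\Gamma'$ and $\PP^2\setminus E$ are normal finite coverings of $\BB^2/\Gamma$ which agree over a dense Zariski open set, so they are isomorphic.

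Under this isomorphism, $\BB^2\to\BB^2/\Gamma'$ is branched with index $2$ along those components of $\Psi^{-1}(\mathcal K)$ on which $\Psi$ is unramified. These are exactly the components of $C$. By Theorem \ref{thm:KNS}, $C$ is a log MK-curve with uniformizing lattice $\Gamma'$. This lattice is non-arithmetic, because $\Gamma$ is.
\end{proof}

We end with the even degrees that these constructions do not reach.

\begin{question}
Are there log MK-curves in infinitely many degrees prime to $3$? Is there one of degree $8$? By \cite{DP2}, such an octic would have a simple elliptic point.
\end{question}

\end{document}
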